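\documentclass[a4paper]{amsart}
\usepackage[totalwidth=16cm,totalheight=23cm]{geometry}
\usepackage{amssymb,amsmath}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H^2}
\newcommand{\cT}{\mathcal T}
\newcommand{\cML}{\mathcal{ML}}
\newcommand{\dr}{\partial}

\begin{document}

\title{Earthquakes on hyperbolic surfaces with cone singularities and boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Earthquake Theorem for hyperbolic surfaces that have, at the same time, geodesic boundary, cusps and cone singularities of angle at most $\pi$. Two such metrics with the same cone angles are related by exactly $2^k$ right earthquakes, where $k$ is the number of ends that are geodesic for both. This confirms an expectation of Bonsante, Krasnov and Schlenker. We deduce it from an earthquake theorem for complete cone surfaces of arbitrary topological type. The bound $\pi$ is optimal: uniqueness holds for all angles, but existence fails as soon as one angle exceeds $\pi$, except on the sphere with three cone points and on the torus with one.
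\end{abstract}

\maketitle

\section{Introduction}

\subsubsection*{The Earthquake Theorem and its extensions}

A right earthquake cuts a hyperbolic surface along a geodesic lamination and slides the pieces to the right, by amounts recorded in a transverse measure. Thurston proved that two hyperbolic metrics on a closed surface differ by a unique right earthquake \cite{Ke,Th}. He also proved a universal version: each orientation-preserving homeomorphism of the circle is the boundary value of an essentially unique right earthquake of $\HH$. Following the anti-de Sitter approach of Mess \cite{Me}, the first statement was later extended in two directions.

\begin{teo}\label{tm:known}
\begin{enumerate}
\item {\rm (Bonsante--Krasnov--Schlenker \cite{BKS})} Two non-singular hyperbolic metrics on a compact surface with $k$ geodesic boundary components are related by exactly $2^k$ right earthquakes. Cusps are allowed, and an end that is a cusp for either metric does not count in $k$.
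\item {\rm (Bonsante--Schlenker \cite{BS})} Two hyperbolic metrics on a closed surface with the same cone angles, all less than $\pi$, are related by a unique right earthquake.
\end{enumerate}
\end{teo}

In \cite[\S 11]{BKS} it is suggested that the two results should have a common generalization. When the angles are of the form $2\pi/N$ one can pass to a finite cover, but for other angles the holonomy is in general not discrete, and to our knowledge the question has remained open. Subsequent work has dealt with the Hamiltonian properties of earthquakes on surfaces with boundary \cite{Ro}, with cluster algebras of finite type \cite{AIK}, and with fixed points of compositions of earthquakes \cite{PSS}.

\subsubsection*{Cone singularities and boundary together}

Let $\Sigma$ be a compact connected oriented surface, possibly with boundary, with finitely many interior marked points. Assign to these points angles $\theta_i>0$, $\theta_i\neq 2\pi$, such that
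\[ 2\pi\chi(\Sigma)<\sum_i(2\pi-\theta_i). \]
We write $\cT_\theta$ for the space of isotopy classes of hyperbolic metrics on the interior of $\Sigma$, with cone angles $\theta_i$, for which each end is a cusp or is completed by a closed geodesic. Laminations lie in the interior and may spiral onto the boundary. They avoid the cone points, except that, as on an orbifold, a leaf may end at a point of angle $\pi$.

\begin{teo}\label{tm:main}
Assume that $\theta_i\leq\pi$ for all $i$. Let $h,h'\in\cT_\theta$, and let $k$ be the number of ends that are geodesic for both $h$ and $h'$. Exactly $2^k$ measured laminations define a right earthquake sending $h$ to $h'$. More precisely, for each subset $J$ of these $k$ ends, exactly one of the earthquakes reverses the direction of spiraling at the ends in $J$ and at no other.
\end{teo}

\subsubsection*{Surfaces of arbitrary topological type}

Theorem \ref{tm:main} comes from a statement with no finiteness assumption. A complete cone surface $X$ is the quotient $P/\Gamma$ of a simply connected branched cover $P$, which has a circle at infinity $\dr P$ (see Section \ref{sc:cone}). Given a second surface $Y=Q/\Gamma'$, we call a homeomorphism $\varphi:\dr P\to\dr Q$ \emph{admissible} if it preserves the orientation, conjugates $\Gamma$ to $\Gamma'$, and matches stabilizers of cone points of equal angles.

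\begin{teo}\label{tm:universal}
Let $X$ and $Y$ be complete hyperbolic cone surfaces, of any topological type, with all cone angles at most $\pi$. For each admissible $\varphi$ there is a unique right earthquake from $X$ onto $Y$ with a lift $P\to Q$ that extends continuously to $\varphi$.
\end{teo}

There may be infinitely many cone points, with angles accumulating anywhere in $[0,\pi]$. We require no bound on the geometry and no regularity of $\varphi$. For $X=Y=\HH$ this is Thurston's universal theorem.

\subsubsection*{Larger cone angles}

It is well known that simple curves may have no smooth geodesic representative when an angle exceeds $\pi$. The next result shows that the remaining laminations do not suffice, and so settles the problem for every $\Sigma$ and every choice of angles.

\begin{teo}\label{tm:sharp}
For arbitrary angles, at most $2^k$ right earthquakes send $h$ to $h'$. Suppose that some $\theta_i$ is larger than $\pi$.
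\begin{enumerate}
\item If $\Sigma$ is a sphere with three cone points or a torus with one cone point, any two metrics in $\cT_\theta$ are related by a unique right earthquake.
\item In all other cases, for every $h\in\cT_\theta$ there is an $h'\in\cT_\theta$ that is not the image of $h$ by any right earthquake.
\end{enumerate}
\end{teo}

\subsubsection*{The idea of the proof}

The proof in \cite{BKS} takes convex hulls of curves, called meridians, in the boundary of anti-de Sitter space. With cone points there is no ambient space in which to take a hull. We keep the meridians, and replace support planes by a condition on visual angles: seen from $E(x)$, every point at infinity should appear to the right of where it appeared from $x$. In $\HH$ this is Thurston's extremality condition \cite{Th}, whose equivalence with Mess's support planes is explained in \cite{DS}. The observation used here is that it still makes sense in the $\mathrm{CAT}(-1)$ plane $P$, which has very few isometries.

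In Sections \ref{sc:quakes} and \ref{sc:meridians} we show that earthquakes satisfy this condition, a variant of Kerckhoff's monotonicity of angles \cite{Ke}, and that it determines them. In Section \ref{sc:limits} the same condition gives compactness. Existence is proved first in finite area by invariance of domain, as in \cite{Ke,BS}, and then in general by approximation, in the spirit of \cite{GHL}. The count $2^k$ is that of the extremal meridians of \cite{BKS}.

\section{Cone surfaces and their branched covers}\label{sc:cone}

\subsection{Cone planes}

A \emph{cone surface} is a connected, oriented, complete hyperbolic surface $X$ without boundary, with a discrete set of cone points. We make it an orbifold as follows. A point of angle $\pi$ has order $2$. A point of any other angle $\theta$ has as its order the least integer $N\geq3$ with $N\theta\geq2\pi$. The Gauss--Bonnet formula excludes spheres with at most two cone points, so this orbifold is good. We write $X=P/\Gamma$, where $P$ is its universal cover.

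Every point of $P$ has total angle at least $2\pi$. We call it \emph{singular} if the angle is larger, and \emph{regular} otherwise. A subset is regular if all its points are. Cone points of angle $\pi$ lift to regular points.

The space $P$ is $\mathrm{CAT}(-1)$, and $\overline P=P\cup\dr P$ is a closed disc. We call $P$ a \emph{cone plane}. Let $S_x$ be the circle of directions at $x$, and $\psi_x(y)\in S_x$ the direction of $y\in\overline P\setminus\{x\}$. Circles are oriented counterclockwise, so that moving to the right decreases $\psi_x$. We use the following standard facts \cite{BH}.

\begin{itemize}
\item[(C1)] The map $\psi_x:\dr P\to S_x$ is continuous and weakly monotone of degree one.
\item[(C2)] The angle sum of a non-degenerate triangle, possibly with ideal vertices, is less than $\pi$, and that of a quadrilateral is at most $2\pi$. Two unit-speed segments whose corresponding points are at constant positive distance lie on a common geodesic.
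\item[(C3)] If $z_n\to\eta\in\dr P$, each compact subset of $\overline P\setminus\{\eta\}$ is seen from $z_n$ under an angle that tends to $0$.
\end{itemize}

Two complete geodesics \emph{cross} if their endpoints are linked. By (C1), this happens whenever they meet transversely. A \emph{chart} is an orientation-preserving isometric embedding of a regular convex open set into $\HH$.

Suppose that $X$ is obtained from a metric in $\cT_\theta$ by attaching funnels. Since $2\pi/N\leq\theta$, the orbifold $X$ has a genuine hyperbolic structure with the same kinds of ends, and $P$ is equivariantly bi-Lipschitz to $\HH$. We call this structure a \emph{Fuchsian model}. It identifies the action of $\Gamma$ on $\dr P$ with that of a Fuchsian group.

\subsection{Geodesic laminations}

Let $\Lambda\subset\dr P$ be closed, with at least three points. Its \emph{sides} are the geodesics joining the ends of its complementary intervals. If all sides are regular, they are disjoint and locally finite. Removing the closed half-planes that they cut off then leaves an open convex set $U$, the \emph{domain} spanned by $\Lambda$.

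A \emph{lamination} of $U$ is a closed subset of $U$ foliated by regular complete geodesics. Its \emph{strata} are its leaves and its \emph{gaps}, the components of its complement. Seen from a regular point of a stratum, the ideal points of that stratum are not contained in an open half-circle of directions.

The hypothesis on the angles enters through the next two lemmas. Similar statements for closed surfaces are in \cite[\S\S 2--3]{BS}.

\begin{lem}\label{lm:away}
Assume that all cone angles of $X$ are at most $\pi$, and let $p\in P$ be singular. A complete geodesic that crosses none of its $\Gamma$-translates misses a ball around $p$. The radius of this ball depends only on the cone angle and on a lower bound for the distance from $p$ to the other singular points.
\end{lem}

\begin{proof}
The stabilizer of $p$ is generated by a rotation $R$ of angle $\theta<\pi$. A geodesic through $p$ makes an angle at least $\pi>\theta$ on each side, so it meets its image under $R$ transversely. If a geodesic passes very close to $p$, its part in a fixed conical neighborhood is seen from $p$ under an angle larger than $\theta$. Again it meets its image transversely.
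\end{proof}

\begin{lem}\label{lm:disjoint}
Assume that all cone angles of $X$ are at most $\pi$. Let $B\subset P$ be a regular disc, disjoint from its image under every non-trivial element of $\Gamma$ that fixes a singular point. Then a chart on $B$ develops the leaves of any $\Gamma$-invariant lamination to disjoint lines of $\HH$.
\end{lem}

Any small enough disc around a regular point satisfies this assumption.

\begin{proof}
Suppose that two leaves, joined by a segment $c\subset B$, develop to intersecting lines. With $c$ they bound a triangle $T_0\subset\HH$. Consider all pairs of leaves through $c$ whose developments intersect in $T_0$. Choose a pair $\ell_1,\ell_2$ that minimizes the number of singular points lying between the two leaves within distance $\operatorname{diam}T_0$ of $c$. Let $T\subset T_0$ be its triangle.

Sweep $T$ from its base to its apex by disjoint segments $c_s$, $s\geq0$, and lift these to $P$. Since $\ell_1$ and $\ell_2$ are disjoint, there is a first segment $c_t$ containing a singular point $p$. Let $F$ be the gap containing $p$, and $m_1,m_2$ its boundary leaves met by $c_t$ on the two sides of $p$. They meet each $c_s$, $s\leq t$, at points $q_1(s),q_2(s)$. Their developments must intersect in $T$, beyond $c_t$. Otherwise one of the pairs $(\ell_1,m_1)$, $(m_2,\ell_2)$ would consist of distinct leaves with developments intersecting in $T$, contrary to minimality.

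Let $\omega(s)$ be the angle at $p$ from $q_1(s)$ to $q_2(s)$, measured in the swept region. Let $R\in\Gamma$ be the generating rotation about $p$ that turns in this direction. It has angle $\theta<\pi$ and preserves $F$. If $\omega(0)\geq\theta$, the chord $[q_1(0),q_2(0)]$ of $F$ would meet its image under $R$, which the choice of $B$ forbids. As $\omega(t)=\pi$, we have $\omega(s)=\theta$ for some $s<t$. Then $q_2(s)=Rq_1(s)$, and so $m_2=Rm_1$.

In the development, $p$ lies inside the triangle bounded by $c_s$, $m_1$ and $m_2$. The first side is seen from $p$ under the angle $\theta$. After rotating one of them by $\theta$, the other two sides become adjacent segments of a single line, so together they are seen under an angle less than $\pi$. This gives $2\pi<\theta+\pi$, a contradiction.
\end{proof}

\section{Earthquakes}\label{sc:quakes}

Here we define earthquakes between cone planes and compare a segment with its image. In this section and the next, the cone angles are arbitrary.

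\subsection{Earthquakes between domains}

A right earthquake $e$ of $\HH$ is a bijection that agrees with some $A(F)\in PSL_2(\R)$ on each stratum $F$ of a lamination. Each comparison isometry $A(F)^{-1}A(F')$ is required to translate to the right, as seen from $F$, along an axis weakly separating $F$ from $F'$. We take the lamination to be the support of the associated transverse measure, and call a leaf of positive weight an \emph{atom}. On an atom we always define $e$ to be the midpoint of its two one-sided limits. We recall three facts from \cite{Th} and \cite[\S 3.11]{EM}; see also \cite[Lemma 3.1]{Sa}.

\begin{itemize}
\item[(E1)] Along a subdivided transverse segment, the sum of the translation lengths of the comparison isometries is at least the mass of the segment, and tends to it under refinement.
\item[(E2)] A measured lamination of finite mass whose leaves all meet a compact set is the measure of an earthquake, unique up to post-composition with an isometry. The stratum isometries vary continuously off the atoms.
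\item[(E3)] If such measures converge weakly, with a common compact set, then the normalized earthquakes and their stratum isometries converge along any sequence of points whose limit is not on an atom.
\end{itemize}

\begin{defi}\label{df:quake}
Let $U\subset P$ and $U'\subset Q$ be domains in cone planes. A \emph{right earthquake} $E:U\to U'$ along a lamination $L$ is a bijection with the following properties.
\begin{enumerate}
\item It is an orientation-preserving local isometry off $L$, and maps each leaf isometrically onto a regular complete geodesic.
\item Near each point of $L$ we have $E=D'^{-1}\circ e\circ D$, where $D,D'$ are charts and $e$ is a right earthquake of $\HH$ whose lamination agrees locally with $D(L)$.
\end{enumerate}
\end{defi}

The local models give a transverse measure $\lambda$ with support $L$. An earthquake between surfaces is an equivariant earthquake between their covers. This is the usual notion. Indeed, shearing along an invariant measured lamination has the local form (2) by Lemmas \ref{lm:away} and \ref{lm:disjoint} if the angles are at most $\pi$. On a surface of finite type it has this form for all angles, because the lamination stays at positive distance from the singular points.

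Both sides of the formula in (2) are isometric on strata. If we continue $D$ and $D'$ along compact segments of a leaf and of its image, the formula therefore remains valid for all strata close enough to that leaf. It follows that $E$ sends the two sides of a leaf to the corresponding sides of its image, that it sends strata isometrically onto strata, and that $E^{-1}$ is a left earthquake with the same measure.

A stratum is \emph{ordinary} if it is a gap, or a leaf that is neither an atom nor on the boundary of a gap. Its regular points are also called ordinary; they are all the points of $U$ outside countably many lines and points. At an ordinary point $x$ the map $E$ is continuous and defines a rotation $dE_x:S_x\to S_{Ex}$.

\subsection{Lengths and angles after an earthquake}

Let $\lambda(x,y)$ be the mass of the leaves crossed by $[x,y]$, an atom through an endpoint counting for half its weight.

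\begin{lem}\label{lm:key}
Let $E:U\to U'$ be a right earthquake and let $x,y\in U$.
\begin{enumerate}
\item Each of the numbers $d(x,y)$, $d(Ex,Ey)$, $\lambda(x,y)$ is at most the sum of the other two.
\item Suppose that $x$ is ordinary, with stratum $F$, and that $y\notin F$. Let $m$ be the leaf through which $[x,y]$ leaves $F$, and $A\subset S_x$ the arc of directions of the half-plane beyond $m$. Then $\psi_x(y)$ and $dE_x^{-1}\psi_{Ex}(Ey)$ lie in $A$, and the second is not to the left of the first.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $x$ and $y$ lie in different strata. The segments $\sigma=[x,y]$ and $\sigma'=[Ex,Ey]$ meet corresponding strata in the same order. By compactness we can choose among these strata a sequence $F_0\ni x,F_1,\dots,F_r\ni y$ with the following property: one local model, continued along a leaf, contains the parts of both $\sigma$ and $\sigma'$ that lie between $F_{i-1}$ and $F_i$. Let $g_i$ be the axis of the comparison isometry in this model, and $t_i\geq0$ its translation length.

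Let $Z_i$ be the closure of $F_i$, enlarged by the strips of $\HH$, possibly degenerate, that separate it from $g_i$ and $g_{i+1}$. Gluing the $Z_i$ along the $g_i$ gives a $\mathrm{CAT}(-1)$ space in which $\sigma$ is a geodesic. Gluing them with right shifts $t_i$ gives one in which $\sigma'$ is a geodesic. In the first space, $\sigma'$ thus appears as a broken path from $x$ to $y$. It is geodesic in each $Z_i$, and on reaching $g_i$ it jumps by $t_i$ to the left and continues at the same angle with $g_i$.

(1) Viewing $\sigma$ in the second space gives $d(Ex,Ey)\leq d(x,y)+\sum t_i$. By (E1) we get $d(Ex,Ey)\leq d(x,y)+\lambda(x,y)$, and the same applies to $E^{-1}$.

For the third inequality, follow the signed distance from $\sigma$ to $\sigma'$ along the lines $g_i$. It starts and ends at $0$, and increases by $t_i$ at each jump. By the triangle inequality, its change across $Z_i$ is at most the sum of the lengths of the two paths in $Z_i$. Hence $\lambda(x,y)\leq\sum t_i\leq d(x,y)+d(Ex,Ey)$.

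(2) Both directions lie in $A$ since $E$ preserves the sides of $m$. Suppose that $\sigma'$ starts strictly to the left of $\sigma$. Say that the paths \emph{diverge} at $g_i$ if $\sigma'$ meets $g_i$ strictly to the left of $\sigma$, and if the outgoing paths make angles of sum at least $\pi$ with the segment of $g_i$ between them. By (C2), they diverge at the first $g_i$ not containing $x$. A jump preserves divergence. Diverging paths cannot meet in the next piece, since they would bound a triangle of angle sum at least $\pi$. So they bound a quadrilateral, and by (C2) they diverge at the next line. They therefore never meet again, although both end at $y$.
\end{proof}

\section{Earthquakes and meridians at infinity}\label{sc:meridians}

In this section we attach to each earthquake a curve in $\dr P\times\dr Q$, and prove that the curve determines the earthquake.

\subsection{Meridians and supporting triples}

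Identify $\dr P$ and $\dr Q$ with $\R/\Z$. Take a non-decreasing function $f:\R\to\R$ with $f(t+1)=f(t)+1$, and complete its graph by vertical segments at the jumps. Following \cite[\S 6]{BKS}, we call the projection $C\subset\dr P\times\dr Q$ of this curve a \emph{meridian}, excluding the case where it is the union of a horizontal and a vertical circle.

Let $x\in P$ and $x'\in Q$ be regular, and let $\rho:S_x\to S_{x'}$ be a rotation. The function
\[ \delta(b,b')=\psi_x(b)-\rho^{-1}\psi_{x'}(b')\in\R/2\pi\Z \]
has degree zero on $C$, so it has continuous real determinations.

\begin{defi}
The triple $(x,x',\rho)$ \emph{supports} $C$ if $\delta$ has a non-negative determination whose zeros, seen from $x$, are not contained in an open half-circle of directions.
\end{defi}

At a zero of $\delta$ the directions from $x$ and from $x'$ correspond under $\rho$, so the last condition can also be read from $x'$.

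Let $\Lambda(C)\subset\dr P$ be the complement of the open intervals over which $C$ is horizontal. Define $\Lambda'(C)\subset\dr Q$ in the same way from the vertical segments. When these sets span domains, we denote the domains by $U(C)$ and $U'(C)$.

\begin{lem}\label{lm:location}
If $(x,x',\rho)$ supports $C$, then $x\in\overline{U(C)}$ and $x'\in\overline{U'(C)}$.
\end{lem}

\begin{proof}
If $x$ is strictly beyond a side of $U(C)$, it sees the corresponding horizontal segment under an angle larger than $\pi$. Along that segment $\delta$ increases as $\psi_x$ does. All zeros of $\delta$ are then seen in the complementary closed arc, which is shorter than $\pi$. The argument for $x'$ is symmetric.
\end{proof}

\begin{lem}\label{lm:two}
Suppose that $(x,z_1,\rho_1)$ and $(x,z_2,\rho_2)$ support $C$, with functions $\delta_1,\delta_2$, and that $z_1\neq z_2$. Then there is $u\in S_x$ such that $\rho_1u$ and $\rho_2u$ are the forward directions of the oriented segment $[z_1,z_2]$. If two zeros of $\delta_1$ are seen from $x$ in opposite directions, these directions are $\pm u$.
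\end{lem}

\begin{proof}
Cut $\dr Q$ at a point seen from $z_1$ in the backward direction. Let $\psi_i\in[-\pi,\pi]$ be the visual angle at $z_i$, measured from the forward direction, and put $\kappa=\psi_2-\psi_1$. Apply (C2) to the triangles with base $[z_1,z_2]$ and an ideal vertex. This gives
\[ \kappa<0\Rightarrow\psi_1\in(-\pi,0],\qquad
\kappa>0\Rightarrow\psi_2\in(0,\pi],\qquad
\psi_1\in(0,\pi)\Rightarrow\kappa>0. \]
We have $\delta_1-\delta_2=\kappa+c$ for a constant $c$. So $\kappa\leq-c$ at the zeros of $\delta_1$, and $\kappa\geq-c$ at those of $\delta_2$. If $c>0$, the zeros of $\delta_1$ are seen from $z_1$ in a compact subset of $(-\pi,0]$, hence in an open half-circle. If $c<0$, the same happens for $\delta_2$ and $z_2$. Thus $c=0$, which gives the first claim. No zero of $\delta_1$ then has $\psi_1\in(0,\pi)$, which gives the second.
\end{proof}

\subsection{From earthquakes to meridians}

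Let $E:U\to U'$ be a right earthquake and $a$ an ideal point of a stratum. The image of a ray of that stratum ending at $a$ ends at a point $Ea\in\dr Q$. The mass between two given strata is finite, so by Lemma \ref{lm:key}(1) two such rays are asymptotic if and only if their images are. Thus $a\mapsto Ea$ is well defined and injective. It preserves the cyclic order, since $E$ preserves the orientation of each stratum and the sides of each leaf. Let $G(E)\subset\dr P\times\dr Q$ be its graph. The pairs coming from ordinary strata are dense in $G(E)$.

If a meridian $C$ contains $G(E)$ and $x$ is ordinary, the function $\delta$ of the triple $(x,Ex,dE_x)$ has a determination $\delta_x$ that vanishes at all ideal points of the stratum of $x$.

\begin{defi}
The earthquake $E$ \emph{supports} $C$ if $G(E)\subset C$ and $\delta_x\geq0$ for every ordinary $x$. In that case all the triples $(x,Ex,dE_x)$ support $C$.
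\end{defi}

Lift $G(E)$ to the graph $\tilde G\subset\R^2$ of an increasing map. The \emph{lowest meridian} $C(E)$ through $G(E)$ is the one defined by $f(b)=\sup\{a':(a,a')\in\tilde G,\ a\leq b\}$.

\begin{prop}\label{pr:support}
Every right earthquake $E$ supports $C(E)$.
\end{prop}

\begin{proof}
Let $y$ tend to an ideal point of its stratum in Lemma \ref{lm:key}(2). We get $\delta_x\geq0$ on $\tilde G$, hence on its closure. For each point $(b,b')$ of the lifted meridian, this closure contains a point $(a,a')$ with $a\leq b$ and $a'\geq b'$. By (C1), $\delta_x(b,b')\geq\delta_x(a,a')\geq0$.
\end{proof}

\begin{lem}\label{lm:extend}
An earthquake $E:P\to Q$ supports the graph of a homeomorphism $\varphi$ if and only if it extends continuously to $\varphi$.
\end{lem}

\begin{proof}
The ideal points of strata are dense in $\dr P$. So if $E$ extends to $\varphi$, then $C(E)$ is the graph of $\varphi$.

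Conversely, suppose that $G(E)$ lies in the graph of $\varphi$. Let $x_n\to b\in\dr P$ be regular points, with strata $F_n$. If $F_n$ leaves every compact set, its ideal points tend to $b$, and so $E(F_n)$ tends to $\varphi(b)$. Otherwise, along a subsequence, choose $y_n\in F_n$ bounded. Then $Ey_n$ is bounded. Some ideal point $a_n$ of $F_n$ is seen from $x_n$ at an angle at least $\pi/2$ from $y_n$. By (C3), $a_n\to b$, and $Ex_n$ has the same limit as $Ea_n=\varphi(a_n)$.
\end{proof}

\subsection{Uniqueness}

\begin{prop}\label{pr:unique}
Two right earthquakes $E_1,E_2:U\to U'$ that support the same meridian are equal.
\end{prop}

\begin{proof}
If not, they differ at a point that is ordinary for both. By continuity they differ at every point of a regular disc $V$. Passing to a smaller disc, we may assume that each of the laminations $L_1,L_2$ either contains $V$ or is disjoint from it. Lemma \ref{lm:two} provides a direction $u(y)$ at each $y\in V$ that is ordinary for both.

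Suppose first that both laminations miss $V$, so that $E_1$ and $E_2$ are isometric on $V$. By the first variation formula, the gradient of $y\mapsto d(E_1y,E_2y)$ is $u(y)-u(y)=0$. The two images of a short segment transverse to $u$ are then at constant distance. They do not lie on a common geodesic, which contradicts (C2).

Suppose now that $V\subset L_1$; the remaining case is symmetric. At a point $y$ that is ordinary for both, the ends of the leaf $\ell$ of $L_1$ through $y$ are opposite zeros of $\delta_1$. So $u(y)$ is tangent to $\ell$. For the same reason, if $V\subset L_2$ then $\ell$ is also a leaf of $L_2$. In either case $E_2$ maps $\ell\cap V$ isometrically into $E_1(\ell)$, with the same orientation as $E_1$.

Fix such a point $y$ and its leaf $\ell$, and take other such leaves $\ell_n\to\ell$. Read both earthquakes in one chart along $\ell$ and one chart along $E_1(\ell)$. Let $A_i$ and $A_{i,n}$ be the isometries of $\HH$ that give $E_i$ on $\ell$ and on $\ell_n$. After extraction, the developed $\ell_n$ has an endpoint $a_n$ that tends to an endpoint $a$ of the developed $\ell$, with $a_n\neq a$. We have
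\[ A_1a=A_2a=:a',\qquad A_{1,n}a_n=A_{2,n}a_n=:a'_n. \]
The comparison isometry $A_i^{-1}A_{i,n}$ tends to the identity and has a fixed point between $a$ and $a_n$. It therefore moves $a_n$ by $o(|a_n-a|)$. Hence $|a'_n-a'|/|a_n-a|$ tends to the derivative of $A_i$ at $a$, for both values of $i$. So the translation $A_1^{-1}A_2$ along $\ell$ has derivative $1$ at $a$, and is trivial. This gives $E_1y=E_2y$, a contradiction.
\end{proof}

\section{Limits of earthquakes}\label{sc:limits}

We now show that earthquakes converge when their data at infinity do. All cone angles in this section are at most $\pi$.

We write $X_n\to X$ if the members of an exhaustion of $X$ embed in $X_n$ by maps whose bi-Lipschitz constants tend to $1$, and which respect orientations, base points, cone points and angles. Lifting these maps, we identify larger and larger balls of $P$ with subsets of $P_n$. Points of $\overline P_n$ converge to a point of $\overline P$ if the segments or rays joining them to the base point converge. Directions at regular points pass to the limit. The estimate (C3) and Lemmas \ref{lm:away} and \ref{lm:disjoint} hold uniformly in $n$ on compact sets.

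\begin{prop}\label{pr:limit}
Let $X_n\to X$ and $Y_n\to Y$. Let $E_n:P_n\to Q_n$ be equivariant right earthquakes that extend to admissible maps $\varphi_n$. Suppose that the graphs of the $\varphi_n$ converge to a meridian $C$, that $C$ is invariant under the action given by an isomorphism $\Gamma\cong\Gamma'$, and that $\Lambda(C)$ and $\Lambda'(C)$ have at least three points. Then there is an equivariant right earthquake $E:U(C)\to U'(C)$ that supports $C$. Its measure is a limit of the measures of the $E_n$.
\end{prop}

\begin{proof}
By Lemma \ref{lm:away}, the domains $U=U(C)$ and $U'=U'(C)$ are defined. We extract subsequences freely.

\emph{Step 1: the $E_n$ are uniformly bounded on compact subsets of $U$.}
They are isometric on a fixed ball around each singular point. So it is enough to exclude that ordinary points $x_n$ tend to a regular point $x\in U$ while $E_nx_n\to\eta\in\dr Q$.

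The part of $C$ at height $\eta$ is a point or a horizontal segment, and $x$ sees it under an angle less than $\pi$. The rest of $C$ therefore contains two consecutive compact arcs $I,I'$ such that $\psi_x$ increases by some $\epsilon>0$ along $I$, and by more than $\pi$ along $I'$. Approximate them by arcs $I_n,I'_n$ of the graph of $\varphi_n$. By (C3), the direction seen from $E_nx_n$ varies by $o(1)$ on $I_n\cup I'_n$. Since $\delta_{x_n}\geq0$ at the start of $I_n$, we get $\delta_{x_n}\geq\epsilon-o(1)$ on $I'_n$. The zeros of $\delta_{x_n}$ are then seen in an arc shorter than $\pi$, which is impossible.

By Lemma \ref{lm:key}(1), the measures $\lambda_n$ of the $E_n$ are now locally bounded in $U$. They converge to a measure $\lambda$, with support $L$. The leaves of $L$ are limits of leaves of the $\lambda_n$, so they are regular and disjoint. The $E_n$ are bounded along bounded parts of these converging leaves, and a limit of supporting triples is a supporting triple. By Lemma \ref{lm:location}, each complete leaf of $L$ lies in $\overline U$, hence in $U$.

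\emph{Step 2: local convergence.}
Near a point at which the leaves of the $\lambda_n$ do not accumulate, the $E_n$ are isometries and converge to an isometry. Consider instead a limit $x\in U$ of points $x_n$ on leaves $\ell_n$. Take converging charts $D_n\to D$ near $x$. By Lemma \ref{lm:disjoint}, the leaves meeting a small fixed disc around $x$ develop to measured laminations of $\HH$. These have masses at most some $M$, and converge. Let $e_n$ be their earthquakes, normalized to be the identity on the developed $\ell_n$.

Consider the segment of $E_n(\ell_n)$ of length $2M+4$ centered at $E_nx_n$. By Step 1 and Lemma \ref{lm:away}, it has a regular convex neighborhood $W_n$ of fixed width. Choose the chart $D'_n$ on $W_n$ so that $D'_nE_n=D_n$ along $\ell_n$.

Let $V$ be the disc of radius $\epsilon$ around $x$. The comparison isometry from $\ell_n$ to a stratum meeting $V$ has translation length at most $M+1$. Its axis passes within $O(\epsilon)$ of $D_nx_n$ and does not cross the developed $\ell_n$. So for a small $\epsilon$, independent of $n$, we have $e_nD_n(V)\subset D'_n(W_n)$. By (E2), continuation along segments from $x_n$ gives
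\begin{equation}\label{eq:local}
E_n=D_n'^{-1}\circ e_n\circ D_n\quad\text{on }V.
\end{equation}
By (E3) and a diagonal argument, the $E_n$ converge off the atoms of $\lambda$. We extend the limit $E$ to the atoms by the midpoint rule. It satisfies conditions (1) and (2) of Definition \ref{df:quake}, with measure $\lambda$.

\emph{Step 3: $E$ is a bijection onto $U'$.}
Lemma \ref{lm:location} gives $E(U)\subset\overline{U'}$. The local models show that $E(U)$ is open, so $E(U)\subset U'$. Steps 1 and 2, with the orientations reversed, apply to $E_n^{-1}$ and produce a limit $E':U'\to U$. Inverting \eqref{eq:local} shows that $E'Ex=x$ for $x$ off the atoms. Taking one-sided limits and midpoints gives the same on the atoms. Likewise $EE'$ is the identity.

\emph{Step 4: $E$ supports $C$.}
Let $x$ be ordinary for $E$, with stratum $F$, and let $x_n\to x$ be ordinary for $E_n$. Consider the limits of rays from $x_n$ contained in the stratum of $x_n$. Such a limit does not cross $L$, so it is a ray $[x,a)$ of $F$, and the $E_n$ converge to $E$ along it. Thus $(a,Ea)\in C$. The functions $\delta_{x_n}$ converge to a non-negative determination of $\delta$ that vanishes at these pairs. Moreover, the points $a$ so obtained are not seen from $x$ in an open half-circle.

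It remains to see that $(b,Eb)\in C$ for every ideal point $b$ of $F$. Let $x$ tend to $b$ along a ray of $F$. Among the points $a$ above, choose one seen from $x$ within $\pi/2$ of $b$. By (C3), $(a,Ea)$ tends to $(b,Eb)$. Hence $G(E)\subset C$, and $E$ supports $C$.

Finally, $\gamma^{-1}E\gamma$ also supports $C$ for each $\gamma\in\Gamma$. So $E$ is equivariant by Proposition \ref{pr:unique}.
\end{proof}

\section{Constructing an earthquake from a boundary map}

In this section we prove Theorem \ref{tm:universal}. Uniqueness follows from Lemma \ref{lm:extend} and Proposition \ref{pr:unique}, so only existence is at issue.

\subsection{Surfaces of finite area}

\begin{prop}\label{pr:finite}
Theorem \ref{tm:universal} holds if $X$ and $Y$ have finite area.
\end{prop}

\begin{proof}
Let $X$ have genus $g$, with $s$ cone points and cusps in all, and put $d=6g-6+2s$. Let $\cT$ be the space of marked complete metrics of finite area with the same cone angles as $X$. Each conformal class contains exactly one such metric \cite{He,Tr}, and $\cT$ is homeomorphic to $\R^d$. In Fuchsian models, $\varphi$ extends to an equivariant homeomorphism of the disc \cite{DE}. So $(Y,\varphi)$ defines a point of $\cT$.

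Let $\cML_0$ be the space of compactly supported measured laminations on $X$. By Lemma \ref{lm:away}, any invariant family of pairwise non-crossing geodesics of $P$ consists of disjoint regular geodesics. Hence $\cML_0$ is the same for $X$ as for its Fuchsian model, where it is classically homeomorphic to $\R^d$.

For $\lambda\in\cML_0$ we construct the image $\Phi(\lambda)\in\cT$ of $X$ as in \cite[\S 3]{BS}. We keep the structure of $P$ off the support of $\lambda$. At a point $x$ of a leaf $\ell$, let $D$ be a chart on a neighborhood of $\ell$ of fixed width. Let $e$ be the earthquake along the developed leaves that pass near $x$, which are disjoint by Lemma \ref{lm:disjoint}. The new chart at $x$ is $e\circ D$, restricted to the preimage of a small disc around $e(Dx)$.

By (E2) these charts differ by isometries. The radii of the discs can be taken uniform for bounded $\lambda$, so the new structure is complete. By (E3), the transition maps of a finite atlas depend continuously on $\lambda$. Thus $\Phi:\cML_0\to\cT$ is continuous.

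By Lemma \ref{lm:key}(1), the earthquake along $\lambda$ is a quasi-isometry. It therefore extends to the equivariant homeomorphism determined by the marking, and $\Phi$ is injective by Proposition \ref{pr:unique}. By invariance of domain, its image is open.

The image is also closed. If $\Phi(\lambda_n)$ converges in $\cT$, the boundary maps converge and Proposition \ref{pr:limit} applies. The limit measure has compact support, because compact laminations avoid a fixed neighborhood of the cusps. So $\Phi$ is onto.
\end{proof}

\subsection{Doubling a convex subsurface}

We say that $X$ is \emph{of the first kind} if the limit set of $\Gamma$ is $\dr P$. If $\Gamma$ is also finitely generated, then $X$ has finite type and no funnel, so it has finite area.

\begin{lem}\label{lm:double}
Let $X,Y,\varphi$ be as in Theorem \ref{tm:universal}, and let $\Delta$ be a subgroup of $\Gamma$. Let $\Lambda\subset\dr P$ be closed, nowhere dense and $\Delta$-invariant, with at least four points. Assume that for $\gamma\notin\Delta$ no pair of points of $\Lambda$ is linked with a pair of points of $\gamma\Lambda$. Then:
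\begin{enumerate}
\item $\Lambda$ and $\varphi(\Lambda)$ span domains $U,U'$, whose quotients by $\Delta$ embed in $X,Y$;
\item the doubles $X^*,Y^*$ of $\overline U/\Delta$ and $\overline{U'}/\Delta$ are cone surfaces of the first kind, with angles at most $\pi$;
\item the restriction of $\varphi$ to $\Lambda$ extends to an admissible map $\varphi^*$ for $X^*,Y^*$.
\end{enumerate}
\end{lem}

\begin{proof}
A side crosses none of its translates, so it is regular by Lemma \ref{lm:away}. For $\gamma\notin\Delta$, the set $\gamma\Lambda$ lies in the closure of one complementary interval of $\Lambda$, and so $\gamma U\cap U=\emptyset$. This proves (1). It also shows that the cone points of both quotients correspond to the maximal finite subgroups of $\Gamma$ contained in $\Delta$, and have the same angles as in $X$ and $Y$.

The double $X^*$ is complete, and its cover $P^*$ is a tree of copies of $\overline U$ glued along a locally finite family of sides. Let $H$ be a half-plane of $P^*$. Take a smaller half-plane $H'$, whose ideal arc lies in the interior of that of $H$. Only finitely many sides meet $H'$ without being contained in $H$, and we shrink $H'$ so as to avoid them. As $\Lambda$ has empty interior, $H'$ still meets a side. So $H$ contains a side, and with it a copy of $U$. Consequently $X^*$ is of the first kind, and the copies of $\Lambda$ are dense in $\dr P^*$. The same holds for $Y^*$.

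By reflection, $\varphi$ extends to an equivariant order-preserving bijection between these dense sets. It then extends to the required homeomorphism $\varphi^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:universal}]
Suppose that pairs $(\Delta_n,\Lambda_n)$ satisfy the assumptions of Lemma \ref{lm:double}, and that the $\Lambda_n$ increase to a dense subset of $\dr P$. Their domains exhaust $P$, and similarly in $Q$. So $X_n^*\to X$ and $Y_n^*\to Y$, and the graphs of the $\varphi_n^*$ converge to that of $\varphi$. By Proposition \ref{pr:limit} and Lemma \ref{lm:extend}, it suffices to know the theorem for the doubles. We use this reduction twice.

Assume first that $X$ is of the first kind. By Proposition \ref{pr:finite} we may suppose that $\Gamma$ is not finitely generated. Exhaust $X$ by compact connected subsurfaces $K_n$ whose boundaries avoid the cone points. Let $\tilde K_n$ be the component of the preimage of $K_n$ that contains the base point, $\Delta_n$ its stabilizer, and $\Lambda_n$ the limit set of $\Delta_n$. The groups $\Delta_n$ are finitely generated and increase to $\Gamma$. So they are eventually non-elementary, and $\bigcup\Lambda_n$ is dense.

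The pairs of fixed points of hyperbolic elements of $\Delta_n$ are dense in $\Lambda_n\times\Lambda_n$, and each such pair is joined by a path in $\tilde K_n$. Distinct translates of $\tilde K_n$ are disjoint, so the linking assumption holds. In particular $\Lambda_n\neq\dr P$, and this limit set is nowhere dense. The two quotients in Lemma \ref{lm:double} are convex cores for a finitely generated group. As in the non-singular case, they are surfaces of finite type bounded by closed geodesics and cusps (compare \cite[\S 4]{TWZ}). Their doubles have finite area, and Proposition \ref{pr:finite} applies.

If $X$ is not of the first kind, the limit set of $\Gamma$ is nowhere dense and $\Gamma$ acts properly on its complement. Take $\Delta_n=\Gamma$, and let $\Lambda_n$ be the closure of the orbits of the first $n$ terms of a dense sequence in $\dr P$. These sets are nowhere dense. The doubles are of the first kind, and the previous case applies.
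\end{proof}

\section{Earthquakes on surfaces with geodesic boundary}

We return to two metrics $h,h'\in\cT_\theta$. Attaching funnels gives cone surfaces $X=P/\Gamma$ and $Y=Q/\Gamma$, whose groups are identified by the markings. The original surfaces are covered by the domains $U,U'$ spanned by the limit sets $\Lambda,\Lambda'$. An earthquake from $h$ to $h'$ is an equivariant earthquake $U\to U'$, and it is determined by its measure.

\subsection{Extremal meridians}

The action of $\Gamma$ on $\dr P\times\dr Q$ is the same as for Fuchsian models. We can therefore use the following facts from \cite[\S 7]{BKS}, applied to a torsion-free subgroup of finite index.

Let $\Lambda_*$ be the closure of the set of pairs formed by the attracting fixed points, in $\dr P$ and $\dr Q$, of an element of $\Gamma$. It is contained in every non-empty closed invariant set. Each peripheral subgroup determines a rectangle $[a,b]\times[a',b']$, the product of the two intervals that it preserves in the complements of the limit sets. An interval reduces to a point in the case of a cusp. A meridian through $\Lambda_*$ is the union of $\Lambda_*$ and of one monotone arc from $(a,a')$ to $(b,b')$ in each rectangle.

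There are $k$ orbits of non-degenerate rectangles. In such a rectangle, the \emph{upper} arc follows the two edges through $(a,b')$, and the \emph{lower} arc follows the two edges through $(b,a')$. Choosing one of them for each orbit gives the $2^k$ \emph{extremal} meridians. Each of them satisfies $U(C)=U$ and $U'(C)=U'$. An earthquake reverses the direction of spiraling at the corresponding end when $Ea=b'$ or $Eb=a'$.

\begin{prop}\label{pr:extremal}
For arbitrary cone angles, a right earthquake $E$ from $h$ to $h'$ supports exactly one extremal meridian. This meridian takes the upper arc precisely at the ends where $E$ reverses the direction of spiraling. In particular, there are at most $2^k$ such earthquakes.
\end{prop}

\begin{proof}
The closure of $G(E)$ is invariant, so it contains $\Lambda_*$. It lies in $\Lambda\times\Lambda'$, so it meets each rectangle only at vertices. Hence $C(E)$ is extremal, and $E$ supports it by Proposition \ref{pr:support}.

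Now let $C$ be any extremal meridian supported by $E$. Fix a non-degenerate rectangle, with peripheral generator $\gamma$. A leaf that comes very close to the side $(a,b)$ is asymptotic to it, since otherwise it would cross its image under $\gamma$. If there is such a leaf, all strata between it and its image share its endpoint. If there is none, the side bounds a gap. In both cases some ordinary stratum $F$ has $a$ or $b$ as an ideal point. By equivariance, the corresponding point $w$ of $G(E)$ is a vertex of the rectangle.

Take $x\in F$ far out towards this ideal point. Then $x$ sees $[a,b]$, and $Ex$ sees $[a',b']$, under positive angles. So $\delta_x$ increases by a positive amount along a horizontal edge of the rectangle, and decreases by a positive amount along a vertical edge. We know that $w\in C$, that $\delta_x(w)=0$ and that $\delta_x\geq0$ on $C$. If $C$ takes the upper arc, this forces $w=(a,b')$. If it takes the lower arc, it forces $w=(a,a')$ or $w=(b,b')$. So $C$ is determined by $E$ as stated. The bound $2^k$ follows from Proposition \ref{pr:unique}.
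\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{tm:main}]
By Propositions \ref{pr:unique} and \ref{pr:extremal}, we only have to show that each extremal meridian $C$ is supported by an equivariant earthquake $U\to U'$.

A small shear along a simple geodesic with both ends in a cusp opens that cusp into a short boundary geodesic \cite[\S 3.3]{BKS}. So there are marked surfaces $X_n\to X$ and $Y_n\to Y$, with the same cone angles, all of whose ends are funnels. The markings define $\varphi_n$ on the limit sets.

For each end, choose one peripheral element. Parametrize its two intervals by the position $s$ of the orthogonal projection on its axes, with the orientations of the circles. We take converging origins when the end is geodesic for both $h$ and $h'$. If $l_n,l'_n$ are the two translation lengths, put
\[ \varphi_n(s)=\frac{l'_n}{l_n}\,s\pm n, \]
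with the sign $+$ exactly when $C$ takes the upper arc at this end. Extending by equivariance gives an admissible homeomorphism $\varphi_n$.

The fixed points of non-peripheral hyperbolic elements converge, so any limit of the graphs of the $\varphi_n$ contains $\Lambda_*$. By construction it also contains the chosen arcs of the non-degenerate rectangles. Hence the graphs converge to $C$. Theorem \ref{tm:universal} provides earthquakes that extend to the $\varphi_n$, and Proposition \ref{pr:limit} gives the earthquake we need.
\end{proof}

\section{Cone angles larger than $\pi$}

This section contains the proof of Theorem \ref{tm:sharp}, whose upper bound is part of Proposition \ref{pr:extremal}. Fix $h\in\cT_\theta$ and a cone point of angle $\theta>\pi$. Let $p\in P$ be a lift of it, and $R\in\Gamma$ the rotation of angle $\theta$ about $p$. The total angle at $p$ is $3\theta$.

\begin{lem}\label{lm:corner}
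There is a $\Gamma$-invariant open set $\mathcal O$ of pairs of points of $\dr P$ that contains all pairs $(v,Rv)$, and such that no regular geodesic has its endpoints in $\mathcal O$.
\end{lem}

\begin{proof}
Consider the pairs whose directions cut $S_p$ into two arcs longer than $\pi$. They form an open set by (C1). It contains $(v,Rv)$, for which the arcs have lengths $\theta$ and $2\theta$. The geodesic joining such a pair is the union of the two rays from $p$, so it is not regular. Let $\mathcal O$ be the union of the translates of this set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:sharp}]
\emph{The exceptional surfaces.} For a sphere with three cone points, $\cT_\theta$ is a point. On a torus with one cone point we have $\theta<2\pi$. The elliptic involution is an isometry, because the metric is unique in its conformal class. The quotient is a sphere with angles $\pi,\pi,\pi,\theta/2$. Theorem \ref{tm:main} gives an earthquake between the quotients of $h$ and $h'$, and it lifts to the torus.

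In the other cases, the complement of the marked points in $\Sigma$ either contains an essential four-holed sphere with our cone point as one of its holes, or is a three-holed sphere with $\dr\Sigma\neq\emptyset$.

\emph{Surfaces containing a four-holed sphere.} Take simple closed curves $\alpha,\beta$ in this sphere, with intersection number two. The curve $\alpha$ cuts off a pair of pants containing the cone point. The arc of $\beta$ in this pair of pants goes around the cone point, so one of its lifts joins a lift $\tilde\alpha$ of $\alpha$ to $R\tilde\alpha$. Under iterated Dehn twists along $\alpha$, the endpoints of the corresponding lift of $\beta$ converge to $v$ and $Rv$, where $v$ is an endpoint of $\tilde\alpha$. After enough twists we obtain a simple closed curve $\gamma$ that crosses $\alpha$, and whose lifts have their endpoints in $\mathcal O$.

Let $h_j$ be the image of $h$ under $j$ Dehn twists along $\gamma$. Write $l_j(\xi)$ for the translation length of $\xi\in\Gamma$ in the cone plane of $h_j$. Then $l_j(\alpha)\to\infty$, whereas $l_j(\xi)=l_0(\xi)$ if $\xi$ is represented by a curve disjoint from $\gamma$, or by $\gamma$ itself.

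Suppose that each $h_j$ is the image of $h$ by a right earthquake, with measure $\lambda_j$. Let $\lambda_j(\xi)$ be the mass crossed by one period of the axis of a non-peripheral hyperbolic element $\xi$. Apply Lemma \ref{lm:key}(1) to points $y$ and $\xi^ry$ of this axis, divide by $r$ and let $r\to\infty$. We get
\begin{equation}\label{eq:length}
|l_j(\xi)-\lambda_j(\xi)|\leq l_0(\xi).
\end{equation}

View $\lambda_j$ as a measure on the geodesics of the Fuchsian model with endpoints in the limit set. Let $K$ be the compact set of those that meet one period of the axis of $\alpha$. We claim that each $g\in K$ has a neighborhood whose $\lambda_j$-mass is bounded independently of $j$.

If $g$ is a lift of $\gamma$, this follows from Lemma \ref{lm:corner}. Otherwise $g$ crosses a lift of $\gamma$, or lies in a component of the complement of these lifts in the interior of the convex hull of the limit set. Such a component is spanned by the limit set of its stabilizer. In both cases $g$ crosses the axis of an element $\xi$ with $l_j(\xi)=l_0(\xi)$. Then $\lambda_j(\xi)\leq2l_0(\xi)$ by \eqref{eq:length}, and the claim follows.

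By compactness $\lambda_j(K)$ is bounded, and so is $\lambda_j(\alpha)$. By \eqref{eq:length}, $l_j(\alpha)$ is bounded, a contradiction.

\emph{Three-holed spheres.} Here $\Sigma$ is a disc with two cone points or an annulus with one, and every leaf of a lamination runs from an end to an end. A leaf from an end to itself would bound a monogon around our cone point. It would have a lift with endpoints $v$ and $Rv$, which Lemma \ref{lm:corner} excludes.

So the disc carries no non-trivial earthquake. On the annulus, a lamination has at most one leaf, which joins the two ends. If its weight is $w$, the earthquake changes the boundary lengths $(l_1,l_2)$ into $(|l_1\pm w|,|l_2\pm w|)$ \cite[\S 3.3]{BKS}. These pairs lie on finitely many lines. On both surfaces, however, all small enough boundary lengths occur in $\cT_\theta$, as one sees by doubling a quadrilateral or a pentagon. So some metrics are not reached.
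\end{proof}

\section{Some remarks}

\subsubsection*{The enhanced Teichm\"uller space}

In \cite{BKS} the factor $2^k$ is removed by attaching a sign to each geodesic boundary component, and letting an earthquake change the sign when it reverses the direction of spiraling. Two signed cone metrics determine the set $J$ of ends at which their signs are opposite. By Theorem \ref{tm:main}, exactly one right earthquake between them is compatible with this rule.

\subsubsection*{Other questions}

We have not constructed any anti-de Sitter spacetime. It is suggested in \cite[\S 11]{BKS} that multi-black holes with particles are parametrized by pairs of cone metrics with boundary. For closed surfaces the analogous parametrization is equivalent to the earthquake theorem \cite{BS}, so Theorem \ref{tm:main} may give a way to prove it.

Theorem \ref{tm:sharp} concerns earthquakes whose leaves avoid the singular points. We do not know whether existence can be restored for angles in $(\pi,2\pi)$ by a more general surgery, with faults that end at the cone points.

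\end{document}
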